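# One chart at a triple point: a short proof that Alpöge's threefolds are Oka

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and, independently, Du, Guo, Kusakabe and Xie proved that every admissible member of Alpöge's family of torus-fibred threefolds is an Oka manifold. We give a short proof whose only inputs from Oka theory are Zariski localization and invariance under coverings. Fibrewise translations reduce the singular fibre to a single triple point. After passing to coverings, this point lies in an explicit Zariski-open chart, namely $\mathbb C^*\times\mathbb C^2$ minus a line.

## 1. Introduction

A complex manifold $M$ is *Oka* if every holomorphic map to $M$ from a neighbourhood of a compact convex set in $\mathbb C^n$ can be approximated uniformly on that set by entire maps $\mathbb C^n\to M$.

Alpöge [A] constructed compact complex threefolds $f:Y_{c_0}\to\mathbb P^1$ whose general fibres are complex two-tori. There are multiple fibres of multiplicities $3$ and $4$ over $0$ and $1$, and a normal-crossings fibre $W$ over $\infty$. In the normalization of [C], the admissible parameters are those with $\operatorname{Im}c_0<0$.

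**Theorem.** *For every admissible $c_0$, the threefold $Y_{c_0}$ is Oka.*

This statement contains both main theorems of [C]. Combined with the identification of the underlying smooth manifold with $S^6$ [A, Theorem 8.1], it gives Oka complex structures on the six-sphere. We do not use that identification.

### Previous proofs

The theorem is due to Chen [C] and, independently, to Du, Guo, Kusakabe and Xie [DGKX]. Both proofs delete one multiple fibre and pass to coverings that contain a $\mathbb C^*$-bundle over an elliptic surface. The main difficulty is to reach all the singular points of $W$.

- Chen realizes two adjacent rows of the toric model of $W$ as a small resolution of a nodal threefold. He proves the Oka property of an untwisted model by analysing the rulings of its resolutions. He then treats twisting by line bundles and assembles three such models [C, §§4–8]. Besides localization and coverings, he uses dominating sprays, the theorem on bundles with Oka fibres, and three theorems on flexible varieties.

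- Du, Guo, Kusakabe and Xie find a Zariski-open copy of $(\mathbb C^*)^3$ in the covering. They then apply the extension theorem of An, Du, Guo, Wang and Xie: a connected manifold with a nonempty Zariski-open Oka subset is Oka [ADGWX1, Theorem 1.9]. That theorem rests on a new characterization of Oka manifolds, proved by a long approximation and gluing argument. The Oka theorem for torus fibrations with a section [ADGWX2, Theorem 7.1] depends on the same work.

Taken as black boxes, these recent general theorems give the quickest deduction, but they contain the difficulty.

### What is new

Our proof uses no extension theorem, sprays, flexible varieties or small resolutions. Two elementary steps replace them.

1. The points without a Zariski-open Oka neighbourhood form a closed set invariant under automorphisms. It therefore suffices to treat one point on each smooth fibre and one triple point (Lemma 3).
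2. We add to the $\mathbb C^*$-bundle just one affine plane through the triple point, instead of a whole second row. On a double cover, the result has explicit global coordinates (Proposition 6).

The coverings in §4 appear in [C] and [DGKX]. The cubic equations, the $\mathbb C^*$-bundle and the substitution $r^2=x-1$ come from [C]. Proposition 5 is a variant of the torus chart in [DGKX], and fibrewise translations are also used in [ADGWX2]. We prove everything we need about these objects. From the literature on $Y_{c_0}$ we assume only its construction.

## 2. Tools

*Zariski open* means that the complement is a closed analytic subset. Coverings are holomorphic and unramified. We use two theorems.

- **Localization** [K, Theorem 1.4]. A complex manifold is Oka if each of its points has a Zariski-open Oka neighbourhood.
- **Coverings** [F, Proposition 5.6.3]. If $\widetilde M\to M$ is a covering, then $M$ is Oka if and only if $\widetilde M$ is Oka.

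In particular $(\mathbb C^*)^2\times\mathbb C$ is Oka, since it is covered by $\mathbb C^3$.

We also use three classical facts.

- Holomorphic vector bundles on $\mathbb C$ are trivial and have vanishing $H^1$.
- Principal $\mathbb C^*$-bundles on $\mathbb C^*\times\mathbb C$ are trivial, because this manifold is Stein and has $H^2(\,\cdot\,,\mathbb Z)=0$.
- *Weierstrass normal form* (see [N]). A smooth elliptic surface over $\mathbb C$ with a section, whose singular fibres all have type $I_1$, is a family of projective cubics $y^2=4x^3-g_2(s)x-g_3(s)$. Here $g_2,g_3$ are entire and have no common zero.

Call a point of $M$ *good* if it has a Zariski-open Oka neighbourhood in $M$. Let $\operatorname{Bad}(M)$ be the set of all other points. We count the empty set as Oka.

**Lemma 1.**

(a) *$\operatorname{Bad}(M)$ is closed analytic and invariant under $\operatorname{Aut}(M)$. Its complement is Oka.*

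(b) *A Galois covering $\widetilde M\to M$ sends good points to good points.*

*Proof.* (a) Invariance is clear. The set $\operatorname{Bad}(M)$ is an intersection of closed analytic sets, and any such intersection is closed analytic. Its complement is Oka by localization.

(b) The set $\widetilde M\setminus\operatorname{Bad}(\widetilde M)$ is Zariski open, Oka and invariant under the deck group. It is therefore a covering of a Zariski-open subset of $M$, which is then Oka. ∎

## 3. The threefold

Fix an admissible $c_0$ and write $Y=Y_{c_0}$. We recall the parts of its construction that we need. They come from [A, Theorems 3.4, 4.5, 5.4 and 6.2] and are reproduced in [C, §2].

**(Y1) The smooth fibres.** The $(3,4,\infty)$ triangle group $\Delta$ acts on the upper half-plane $\mathfrak h$. The quotient map $t:\mathfrak h\to\mathbb C$ is ramified to order $3$ over $0$ and to order $4$ over $1$. There is a holomorphic period matrix
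$$
\Pi(z)=\begin{pmatrix}6\mu&\tau&1&0\\ \beta&\mu&0&1\end{pmatrix},
\qquad j(\tau)=1728\,t .
$$
The parameter $c_0$ is an additive constant in $\beta$. Admissibility ensures that $\Pi(z)\mathbb Z^4$ is a lattice in $\mathbb C^2$ for every $z$.

The group $\Delta$ acts on $\mathfrak h\times\mathbb C^2$ by $(z,\zeta)\mapsto(gz,R_g(z)\zeta)$, where
$$
R_g=\begin{pmatrix}*&0\\ *&1\end{pmatrix},
\qquad R_g(z)\Pi(z)=\Pi(gz)A_g ,
$$
and $A_g\in\mathrm{GL}_4(\mathbb Z)$ has first row $(1,0,0,0)$. Put $\mathcal T=(\mathfrak h\times\mathbb C^2)/\Pi\mathbb Z^4$. Over $t\ne0,1,\infty$, the manifold $Y$ is $\mathcal T/\Delta$.

**(Y2) The multiple fibres.** For $m=3,4$, let $B_m\subset\mathfrak h$ be a small invariant disc about a point with stabilizer of order $m$. Let $z_m$ be a linearizing coordinate centred there. Near the fibre of multiplicity $m$, the manifold $Y$ is the quotient of $\mathcal T|_{B_m}$ by a free action of this stabilizer. Over the punctured disc, translation by
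$$
\frac{\log z_m}{2\pi i}\,\Pi\lambda_m \tag{1}
$$
conjugates this action to the one in (Y1) and defines the gluing. The twists are $\lambda_3=(1,2,-4,0)$ and $\lambda_4=(-1,-3,3,0)$ in $\mathbb Z^4$. Their values will play no role.

**(Y3) The fibre at infinity.** Put $q=1/t$, and work on the distinguished horodisc over $0<|q|<\varepsilon$. Its stabilizer has $R_g=I$. The functions $\mu$, $\beta+\tau$ and $e^{2\pi i\tau}/q$ are holomorphic in $q$ on $|q|<\varepsilon$, and the last has no zeros. Put $w_k=e^{2\pi i\zeta_k}$ for $k=1,2$.

Triangulate $\mathbb R^2$ by the lines on which $n_1$, $n_2$ or $n_1+n_2$ is an integer. The cones over the cells define a smooth toric threefold with torus coordinates $(w_1,w_2,q)$. Along the divisor of the vertex $(n_1,n_2)$, these coordinates have orders $n_1,n_2,1$. Let $\mathcal Y$ be the part of this threefold where $|q|<\varepsilon$.

Translations by the first two columns of $\Pi$ extend to automorphisms $\Psi_1,\Psi_2$ of $\mathcal Y$. They shift the triangulation by $(0,-1)$ and $(1,0)$ respectively, and generate a free, properly discontinuous action. Over $|q|<\varepsilon$, the manifold $Y$ is $\mathcal Y/\langle\Psi_1,\Psi_2\rangle$.

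Thus $W=f^{-1}(\infty)$ is a union of $(\mathbb C^*)^2$-orbits, indexed by the cells modulo $\mathbb Z^2$. The two classes of triangles give the two *triple points*. Every orbit has a triple point in its closure, because every cell is a face of a triangle.

## 4. Reduction by symmetry

For $m\in\{3,4\}$, define an open set $V_m\subset Y$ and a base change by
$$
V_3=Y\setminus f^{-1}(1),\quad s^3=\frac{t}{t-1};
\qquad\qquad
V_4=Y\setminus f^{-1}(0),\quad s^4=\frac{t-1}{t}.
$$
In each case the $s$-plane $\mathbb C$ maps onto the base of $V_m$. The map is ramified only at $s=0$, which corresponds to the fibre of multiplicity $m$. The points over $t=\infty$ are the roots of $s^m=1$. We call them *cusps*, and $q$ is a local coordinate at each.

Away from the cusps, $s\mapsto t$ lifts locally to a biholomorphic map $s\mapsto z(s)\in\mathfrak h$. This also holds at $s=0$, since the ramification orders agree. Lifts continue along paths, and two lifts differ by a unique element of $\Delta$. Hence every $\Delta$-equivariant family over $\mathfrak h$ induces a family over the $s$-plane minus the cusps.

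We use four such families, completed at the cusps as follows.

| Space | Fibre away from the cusps | Model near each cusp |
|---|---|---|
| $E$ | $\mathbb C^2$ | trivial bundle with coordinates $\zeta_1,\zeta_2$ |
| $X$ | $\mathbb C^2/\Pi\mathbb Z^4$ | $\mathcal Y/\langle\Psi_1,\Psi_2\rangle$ |
| $\widehat X$ | $\mathbb C^2/\Pi K$ | $\mathcal Y/\langle\Psi_2\rangle$ |
| $S$ | $\mathbb C/(\mathbb Z+\mathbb Z\tau)$ | $\mathcal Z/\langle\Psi_2\rangle$ |

Here $K=\{0\}\times\mathbb Z^3$, which every $A_g$ preserves. The fibre of $S$ is the quotient of the fibre of $\widehat X$ by the $\zeta_2$-axis, which every $R_g$ fixes pointwise.

The surface $\mathcal Z$ is the part $|q|<\varepsilon$ of the toric surface with coordinates $(w_1,q)$ obtained by subdividing $\mathbb R$ at the integers. On it, $\Psi_2$ acts by $w_1\mapsto e^{2\pi i\tau}w_1$. The quotient is the Tate curve, the standard model of a fibre of type $I_1$ [BHPV, Chapter V]. Its central fibre is the projective $w_1$-line with $0$ and $\infty$ identified.

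These descriptions give three kinds of symmetry.

- The map $\widehat X\to X$ is a Galois covering with group $\mathbb Z^4/K=\mathbb Z$, because every $A_g$ acts trivially on this quotient.
- Sections of the vector bundle $E$ act on $X$ by fibrewise translation. At a cusp they act through the torus $(\mathbb C^*)^2$, which commutes with $\Psi_1,\Psi_2$. Since $E$ is trivial, its global sections act transitively on each smooth fibre and on each torus orbit in a singular fibre.
- The map $\zeta\mapsto-\zeta$ is an automorphism of $X$. At a cusp it inverts $w_1,w_2$, conjugates each $\Psi_k$ to its inverse, and acts on the triangulation by $-1$. It therefore exchanges the two triple points of that fibre.

The definition of $X$ ignores the twist (1). The next lemma shows that the twist can be removed over the $s$-plane.

**Lemma 2.** *There is a Galois covering $X\to V_m$ that lies over $s\mapsto t$ and maps fibres onto fibres.*

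*Proof.* Let $X'$ be the normalized pullback of $V_m$ to the $s$-plane. Over $s\neq0$ it equals $X$. Near $s=0$ it is $\mathcal T|_{B_m}$, attached to the rest by the translation (1). The action in (Y2) is free, so $X'\to V_m$ is a cyclic covering, and it maps fibres onto fibres. It remains to show that $X\cong X'$ over $\mathbb C$.

Choose a closed ray $\ell$ from $0$ and a convex open neighbourhood $U_1$ of $\ell$ that contains no cusp. Put $U_0=\mathbb C\setminus\ell$. Continue the lift $z(s)\in B_m$ from $s=0$ to $U_1$, and set
$$
\sigma(s)=\frac{\log s}{2\pi i}\,\Pi(z(s))\lambda_m .
$$
This is well defined modulo periods on $U_1\setminus\{0\}$. Since $z_m/s$ is holomorphic and nonzero at $0$, it differs from (1) by a section holomorphic at $0$. Translation by $\sigma$ therefore extends to an isomorphism $X|_{U_1}\to X'|_{U_1}$.

A branch of $\log s$ on $U_0$ makes $\sigma$ a section of $E$ over $U_0\cap U_1$. As $H^1(\mathbb C,E)=0$, we can write $\sigma=\eta_0-\eta_1$ with $\eta_k\in H^0(U_k,E)$. The isomorphisms
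$$
p\mapsto p+\eta_0\quad\text{over }U_0,
\qquad
p\mapsto p+\eta_1+\sigma\quad\text{over }U_1
$$
agree on the overlap and give $X\cong X'$. ∎

**Lemma 3.** *Suppose that a Zariski-open Oka set $\Omega\subset\widehat X$ meets every fibre of $\widehat X\to\mathbb C$. Then $\operatorname{Bad}(V_m)\subset W$. If $\Omega$ also contains a point lying over a triple point, then $V_m$ is Oka.*

*Proof.* By Lemma 1(b), every fibre of $X$ contains a good point. By translation, all points of all smooth fibres are good.

Now suppose that one triple point of a singular fibre of $X$ is good. The involution shows that the other is good too. If $\operatorname{Bad}(X)$ met this fibre, it would contain a torus orbit. Being closed, it would then contain a triple point. Hence this whole fibre consists of good points.

Both assertions follow by applying Lemma 1 to the covering of Lemma 2. ∎

## 5. The elliptic surface

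Forgetting $\zeta_2$ defines a holomorphic map $\pi:\widehat X\to S$. At a cusp it is induced by the toric map $\mathcal Y\to\mathcal Z$ that forgets $w_2$. This toric map exists because each triangle projects onto an interval $[k,k+1]$.

For a subcomplex $\Sigma$ of the triangulation, let $\mathcal Y_\Sigma\subset\mathcal Y$ be the union of $\{q\ne0\}$ and the orbits of the cells of $\Sigma$. Its complement is a locally finite union of orbit closures, so $\mathcal Y_\Sigma$ is Zariski open.

Let $\Sigma_0$ be the line $n_2=0$. Define the Zariski-open set $P\subset\widehat X$ by keeping all smooth fibres and, at each cusp, only $\mathcal Y_{\Sigma_0}/\langle\Psi_2\rangle$.

**Lemma 4.** *The map $\pi:P\to S$ is a principal $\mathbb C^*$-bundle. The surface $S$ is the family of projective cubics*
$$
y^2=4x^3-3sx-1\quad(m=3),
\qquad
y^2=4x^3-3x-s^2\quad(m=4).
$$

*Proof.* The group $\mathbb C/\mathbb Z\cong\mathbb C^*$ acts by translation in $\zeta_2$. Away from the cusps this action is principal with quotient $S$, since $\Pi K$ is generated by $(\tau,\mu)$, $(1,0)$ and $(0,1)$. At a cusp we have $\mathcal Y_{\Sigma_0}=\mathcal Z\times\mathbb C^*_{w_2}$, and $\Psi_2$ multiplies $w_2$ by the zero-free function $e^{2\pi i\mu}$. This proves the first assertion.

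The surface $S$ has the section $\zeta_1=0$, so it has a Weierstrass normal form. The identity $j=1728t$ reads $(t-1)g_2^3=27t\,g_3^2$. We may replace $(g_2,g_3)$ by $(\kappa^4g_2,\kappa^6g_3)$ for any zero-free entire function $\kappa$.

For $m=3$ we have $g_2^3=27s^3g_3^2$. Since $g_2,g_3$ have no common zero, $g_3$ has no zeros, and we rescale it to $1$. Then $g_2=3\omega s$ with $\omega^3=1$. Rescaling by $\kappa=\omega^{-1}$ removes $\omega$.

For $m=4$ we have $s^4g_2^3=27g_3^2$. Now $g_2$ has no zeros, and we rescale it to $3$. Then $g_3=\pm s^2$, and rescaling by $\kappa=i$ changes the sign if necessary. ∎

**Proposition 5.** $\operatorname{Bad}(V_4)\subset W$.

*Proof.* For $m=4$, the affine part of $S$ is
$$
(y+is)(y-is)=4x^3-3x .
$$
Its subset $A=\{y+is\ne0\}$ is Zariski open in $S$ and meets every fibre. The functions $(y+is,x)$ identify $A$ with $\mathbb C^*\times\mathbb C$. Hence $P|_A$ is trivial and is isomorphic to $(\mathbb C^*)^2\times\mathbb C$. Apply Lemma 3 with $\Omega=P|_A$. ∎

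## 6. The chart at a triple point

Now let $m=3$, and work at the cusp $s=1$. Let $T$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. Its toric chart in $\mathcal Y$ has coordinates
$$
a=w_1,\qquad b=\frac{q}{w_1w_2},\qquad c=w_2,\qquad\text{so that } q=abc .
$$
The chart of $\mathcal Z$ for the interval $[0,1]$ has coordinates $a=w_1$ and $a'=q/w_1$. In these charts,
$$
\pi(a,b,c)=(a,bc). \tag{2}
$$
The set $P$ corresponds to $c\ne0$, and $c$ is a fibre coordinate for its $\mathbb C^*$-bundle structure.

The plane $\{c=0\}$ consists of the orbits of those faces of $T$ that contain the vertex $(0,1)$. No nonzero horizontal shift takes one of these faces to another, so this plane embeds in $\widehat X$. Call its image $D\cong\mathbb C^2_{a,b}$.

At $s=1$, the set $P\cup D$ equals $\mathcal Y_\Sigma/\langle\Psi_2\rangle$, where $\Sigma$ consists of the triangles $T+(k,0)$, $k\in\mathbb Z$, and their faces. Thus $P\cup D$ is Zariski open in $\widehat X$, and $D$ is a closed hypersurface in it.

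Put
$$
S^\circ=\{x\neq1,\infty\}\subset S,
\qquad
\Omega=(P\cup D)\cap\pi^{-1}(S^\circ).
$$
The set $\Omega$ is Zariski open in $\widehat X$ and meets every fibre over $\mathbb C$. The fibre of $S$ at $s=1$ is
$$
y^2=(x-1)(2x+1)^2, \tag{3}
$$
with its node at $x=-1/2$. The triple point $a=b=c=0$ lies over this node, so it belongs to $\Omega$.

**Proposition 6.** *The manifold $\Omega$ is Oka. Consequently, by Lemma 3, so is $V_3$.*

The idea is to make (2) global. On a double cover, one branch of the nodal curve becomes a coordinate line $\xi=0$, and $\pi$ takes the form $\xi=uv$.

*Proof.* Adjoin a square root $r$ of $x-1$. This gives double coverings $\widetilde S\to S^\circ$ and $\widetilde\Omega\to\Omega$. We write $\pi$ also for the induced map $\widetilde\Omega\to\widetilde S$.

**Step 1: coordinates on the surface.** Put $\phi=\phi(r)=r(2r^2+3)$. Since $x=1+r^2$, we have $\phi^2=4x^3-3x-1$. Thus
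$$
\widetilde S=\{(r,y,s)\in\mathbb C^*\times\mathbb C^2:\ (y-\phi)(y+\phi)=3x(1-s)\}.
$$
Note that $\phi\neq0$ where $x=0$. On $S_+=\widetilde S\setminus\{x=0,\ y=-\phi\}$, the function
$$
\xi=\frac{y-\phi}{3x}=\frac{1-s}{y+\phi}
$$
is holomorphic, because the two denominators have no common zero there. The map $(r,\xi):S_+\to\mathbb C^*\times\mathbb C$ is biholomorphic, with inverse
$$
y=\phi+3x\xi,\qquad s=1-\xi(2\phi+3x\xi).
$$
In particular, $\{\xi=0\}$ is the curve $\{s=1,\ y=\phi\}$. Moreover, $S_+$ still maps onto $S^\circ$: replacing $r$ by $-r$ changes the sign of $\phi$, and so moves each deleted point into $S_+$.

**Step 2: one lift of the plane.** The curve (3) is normalized by the projective $a$-line. It is also normalized by $\rho\mapsto(1+\rho^2,\phi(\rho))$. Hence $\rho=\rho(a)$ is a Möbius function of $a$. Put $r_*=\rho(\infty)$. This parameter lies over the node, so $r_*^2=-3/2$.

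By (2), $D\cap\Omega$ consists of the points $(a,b)\in\mathbb C^2$ with $\rho(a)\ne0,\infty$. Its preimage in $\widetilde\Omega$ is given by $r^2=\rho(a)^2$. It therefore splits into two disjoint closed hypersurfaces
$$
D_\pm=\{r=\pm\rho(a)\}.
$$
On $D_+$ we have $s=1$ and $y=\phi(r)$. So $\pi$ sends $(a,b)\in D_+$ to the point $(r,\xi)=(\rho(a),0)$ of $S_+$.

Let $P_+$ be the pullback of the bundle $P$ to $S_+$, and put
$$
M=P_+\cup D_+\subset\widetilde\Omega .
$$
The complement of $M$ is $D_-\cup\{x=0,\ y=-\phi\}$, so $M$ is Zariski open in $\widetilde\Omega$. It maps onto $\Omega$. By Lemma 1, it suffices to prove that $M$ is Oka.

**Step 3: coordinates on $M$.** The bundle $P_+$ is trivial, since its base is $\mathbb C^*\times\mathbb C$. Choose a global fibre coordinate $u:P_+\to\mathbb C^*$ and put $v=\xi/u$. Then $F=(r,u,v)$ maps $P_+$ biholomorphically onto $\{u\ne0\}\subset\mathbb C^*\times\mathbb C^2$.

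We extend $F$ across $D_+$. Each line $\{a=a_0\}$ in $D_+$ projects to a single point of $S_+$, and $(a,a')$ are local coordinates near that point. There
$$
u=c\,h(a,a'),\qquad \xi=a'\,k(a,a'),
$$
with $h$ and $k$ holomorphic and zero-free. The first formula holds because $u$ and $c$ are fibre coordinates on the same principal bundle. The second holds because the coordinate function $\xi$ vanishes on $\{a'=0\}$ by Step 2, and has nonzero differential.

Substituting $a'=bc$ from (2) gives
$$
u=c\,h(a,bc),\qquad v=b\,\frac{k(a,bc)}{h(a,bc)} .
$$
These formulas hold near the whole line $\{a=a_0\}$. So $F$ extends holomorphically to $M$, and on $D_+$ it is
$$
(a,b)\longmapsto\Bigl(\rho(a),\ 0,\ b\,\frac{k(a,0)}{h(a,0)}\Bigr).
$$
The Möbius map $\rho$ takes $\mathbb C$ bijectively onto $\mathbb P^1\setminus\{r_*\}$. Hence $F$ maps $D_+$ bijectively onto $\{u=0,\ r\ne r_*\}\subset\mathbb C^*\times\mathbb C^2$.

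Thus $F$ is an injective holomorphic map between threefolds, and so it is a biholomorphism onto its image:
$$
M\cong(\mathbb C^*\times\mathbb C^2)\setminus\{r=r_*,\ u=0\}.
$$
The right-hand side is the union of the Zariski-open sets $\{u\ne0\}$ and $\{u\ne r-r_*\}$. Each is isomorphic to $(\mathbb C^*)^2\times\mathbb C$. By localization, $M$ is Oka. ∎

## 7. Proof of the Theorem

By Proposition 6, the Zariski-open set $V_3=Y\setminus f^{-1}(1)$ is Oka.

By Proposition 5 and Lemma 1(a), $\operatorname{Bad}(V_4)$ is a closed analytic subset of the compact fibre $W$, and hence of $Y$. So
$$
V_4\setminus\operatorname{Bad}(V_4)=Y\setminus\bigl(f^{-1}(0)\cup\operatorname{Bad}(V_4)\bigr)
$$
is a Zariski-open Oka subset of $Y$ that contains $f^{-1}(1)$.

These two sets cover $Y$, so $Y$ is Oka by localization. The admissible parameter $c_0$ was arbitrary. ∎
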